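\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,enumerate,mathrsfs}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathscr H^{n-1}}
\newcommand{\cc}{\mathbf c}
\newcommand{\A}{\mathcal A}
\newcommand{\ez}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A short proof of the anisotropic Serrin theorem]
{A short proof of the anisotropic Serrin theorem in general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Figalli and Zhang proved that the overdetermined torsion problem for the anisotropic
Laplacian, posed in the sense of distributions on a bounded indecomposable set of finite
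perimeter, is solvable only on a Wulff shape. They assumed that the reduced boundary is
Ahlfors--David regular and satisfies a square-function bound for its $\beta$-numbers.

We give a short proof of this theorem. It consists of one integration by parts inside the
positivity set of the solution, and a passage to the limit at the boundary based on Fatou's
lemma and conservation of flux. No covering argument, Green function, or sharp gradient
bound is needed. The proof uses only the upper density bound on the perimeter, so it also
removes the $\beta$-number condition and the lower density bound from the statement.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, and let $K\subset\R^n$ be a bounded open convex set containing the origin.
Its support function and its gauge are
\[
H(\xi):=\sup_{x\in K}x\cdot\xi,\qquad H_*(x):=\sup\{x\cdot\xi:\ H(\xi)=1\},
\]
so that $K=\{H_*<1\}$. We do not require $H$ to be even. Put
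\[
V:=\tfrac12H^2,\qquad \Delta_Hu:=\Div\bigl(DV(\nabla u)\bigr).
\]
Given a bounded set $\Omega$ of finite perimeter and positive volume, with reduced boundary
$\partial^*\Omega$ and outer normal $\nu$, set
\[
P_H(\Omega):=\int_{\partial^*\Omega}H(-\nu)\,d\Hn,\qquad
\cc:=\frac{|\Omega|}{P_H(\Omega)},\qquad
\mu:=\cc\,H(-\nu)\,\Hn\llcorner\partial^*\Omega .
\]
In particular $\mu(\R^n)=|\Omega|$. The anisotropic Serrin problem in weak form asks for
$u\in W^{1,2}(\R^n)$ such that
\begin{equation}\label{eq:serrin}
u=0\ \text{ a.e.\ in }\R^n\setminus\Omega,\qquad
\Delta_Hu=\mu-\mathbf 1_\Omega\,dx\ \text{ in }\mathscr D'(\R^n).
\end{equation}
For smooth $\Omega$ this says that $\Delta_Hu=-1$ in $\Omega$, with $u=0$ and
$H(\nabla u)=\cc$ on $\partial\Omega$.

For the Laplacian on $C^2$ domains, Serrin \cite{S1971} showed by moving planes that only
balls carry a solution. Weinberger \cite{W1971} obtained the same result from a Pohozaev
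identity and a maximum principle for the so-called $P$-function, and further integral proofs
are given in \cite{PS1989,BNST2008}. The smooth anisotropic case is due to Cianchi and
Salani \cite{CS2009} and to Wang and Xia \cite{WX2011}.

\subsection{Serrin's theorem in general domains}
After the work of Vogel \cite{V1992} on $C^1$ domains and of Prajapat \cite{P1998} on
domains with one singular point, Figalli and Zhang \cite{FZ2025} settled the case of the
Laplacian for bounded indecomposable sets of finite perimeter such that, for some $A>0$,
\begin{equation}\label{eq:density}
\Hn(B_r(x)\cap\partial^*\Omega)\le Ar^{n-1}
\qquad\text{for $\Hn$-a.e.\ $x\in\partial^*\Omega$ and all $r\in(0,1)$.}
\end{equation}
Here \emph{indecomposable} means that $\Omega$ cannot be split into two sets of positive
volume whose perimeters add up to that of $\Omega$. For Lipschitz domains, other proofs were
found by Dong and Zhang \cite{DZ2025} and by Domingo-Pasarin and Ros-Oton \cite{DR2026}.
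Zhang \cite{Z2026} showed that the result fails in every dimension $n\geq2$ if
\eqref{eq:density} is simply dropped.

The anisotropic problem in rough domains was solved by Figalli and Zhang in
\cite[Theorem~1.1]{FZ2026}. They take $K$ uniformly convex and of class $C^{2,\gamma}$.
Besides \eqref{eq:density}, they assume the matching lower density bound and the finiteness of
\[
\int_{\partial^*\Omega}\int_0^1\beta(x,s)^2\,\frac{ds}{s}\,d\Hn(x),
\]
where $\beta(x,s)$ is a Jones-type number measuring the flatness of $\partial^*\Omega$ in
$B_s(x)$. Their proof follows Weinberger's scheme. The Pohozaev identity is obtained from
difference quotients of dilations, with errors controlled by Hessian estimates and a
covering of the boundary at selected scales. The bound $H(\nabla u)\le\cc$ is obtained from
the Green function of the linearized operator.

\subsection{Main result}
We prove the following statement, which contains \cite[Theorem~1.1]{FZ2026}.

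\begin{thm}\label{main thm}
Assume that $K$ is uniformly convex with boundary of class $C^2$. Let $\Omega\subset\R^n$ be
a bounded indecomposable set of finite perimeter and positive volume satisfying
\eqref{eq:density}. Then \eqref{eq:serrin} has a solution $u\in W^{1,2}(\R^n)$ if and only
if, up to a null set and a translation, $\Omega=-rK$ for some $r>0$. In that case $r=n\cc$ and
\begin{equation}\label{eq:solution}
u(x)=\frac{\bigl(r^2-H_*^2(-x)\bigr)_+}{2n}.
\end{equation}
\end{thm}

The hypothesis on $\Omega$ is thus the same as for the Laplacian in \cite{FZ2025}, and it
holds for every bounded Lipschitz domain.

The idea is as follows. In $\{u>0\}$ the field $X=DV(\nabla u)+x/n$ is divergence free, and
the goal is to show that it is locally constant. An integration by parts expresses a weighted
integral of the nonnegative quantity $\tr((DX)^2)$ as the integral of $X\cdot\nabla u$
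against the \emph{flux measure}
\[
\sigma_\ez:=\ez^{-1}H(\nabla u)^2\,\mathbf 1_{\{\ez<u<2\ez\}}\,dx .
\]
No second derivatives appear in the latter integral, and the whole difficulty is to find its
limit as $\ez\to0$. Blowing up at points of $\partial^*\Omega$ and applying Fatou's lemma, we
see that these points account for flux at least $\mu(\R^n)=|\Omega|$. On the other hand, the
equation shows that the total flux is at most $|\Omega|$. Hence the irregular part of the
boundary carries no flux in the limit, and its geometry never has to be examined.

\begin{rem}
Several ingredients come from earlier work. In smooth domains the identity of
Proposition~\ref{prop:identity} is known: it is a form of the identity of Magnanini and
Poggesi \cite{MP2020}, which builds on \cite{W1971,PS1989} and has anisotropic versions in
\cite{SZ2023,CGPS2026}. Exhausting a Lipschitz domain by superlevel sets of $u$ is the
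strategy of \cite{DZ2025}, where the limit is taken by means of nontangential maximal
function estimates. The Lipschitz bound and the blow-up in Lemma~\ref{lem:basic} correspond
to parts of \cite[Lemma~2.1]{FZ2025} and \cite[Lemma~2.1]{FZ2026}, and we prove them in
full. Their proof combines a Harnack argument in the manner of Alt and Caffarelli
\cite{AC1981}, the classical Haar--Rad\'o comparison with translates, and the use of
tangential differences suggested in a footnote of \cite{FZ2026}. The step that appears to be
new is Lemma~\ref{lem:flux}, whose first half is in the spirit of the blow-up method of
Fonseca and M\"uller \cite{FM1992}.
\end{rem}

Section~\ref{sec:prelim} establishes the basic properties of $u$ and computes the limit of
the flux measures. Section~\ref{sec:proof} derives the integral identity and proves
Theorem~\ref{main thm}.

\section{Preliminary results}\label{sec:prelim}

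The assumption on $K$ implies that $H\in C^2(\R^n\setminus\{0\})$ and that $D^2H(\xi)$ is
positive definite on $\xi^\perp$; see \cite[Section~2.5]{Sc2014}. Therefore the
$0$-homogeneous matrix $D^2V=H\,D^2H+DH\otimes DH$ satisfies
\[
\lambda I\le D^2V\le\Lambda I
\]
for some $0<\lambda\le\Lambda$, where by convention $D^2V(0):=\lambda I$. We call a
measurable field of symmetric matrices \emph{elliptic} if it obeys these bounds. We have
\begin{equation}\label{eq:euler}
DV(\xi)=D^2V(\xi)\,\xi,\qquad DV(\xi)\cdot\xi=H(\xi)^2,
\end{equation}
and
\begin{equation}\label{eq:linear}
DV(\xi)-DV(\eta)=\Bigl(\int_0^1D^2V\bigl(\eta+t(\xi-\eta)\bigr)\,dt\Bigr)(\xi-\eta).
\end{equation}
By \eqref{eq:linear}, if $\Delta_Hv_1=\Delta_Hv_2$ in an open set, then $w=v_1-v_2$ solves
$\Div(\mathcal B\nabla w)=0$ there for some elliptic $\mathcal B$.

Apart from the weak maximum principle and Caccioppoli's inequality, we rely on three
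classical theorems.

\begin{enumerate}[(A)]
\item \emph{De Giorgi's blow-up theorem} \cite[Theorem~15.5]{M2012}. If
$x\in\partial^*\Omega$, then as $r\to0$ the sets $(\Omega-x)/r$ converge in $L^1_{\rm loc}$
to $\{z:\ z\cdot\nu_x<0\}$, and their perimeter measures converge weakly-$*$ to
$\Hn\llcorner\nu_x^\perp$.

\item \emph{The Meyers--Ziemer inequality} \cite{MZ1977}. If a nonnegative Radon measure $m$
satisfies $m(B_r(x))\le Cr^{n-1}$ for all $x\in\R^n$ and $r>0$, then
$\int|\varphi|\,dm\le C'\int|\nabla\varphi|\,dx$ for all $\varphi\in C_c^\infty(\R^n)$. By
the Hahn--Banach theorem, $m=\Div F$ for some $F\in L^\infty(\R^n;\R^n)$; see also
\cite{PT2008}.

\item \emph{The De Giorgi--Nash--Moser estimates} \cite[Theorems~8.17, 8.18 and
8.24]{GT2001}. Let $w\in W^{1,2}_{\rm loc}(\R^n)$ solve $\Div(\mathcal B\nabla w)=\Div F$ in
$\R^n$, with $\mathcal B$ elliptic and $F$ bounded. Then $w$ is continuous. If $w\ge0$, then
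on every ball
\[
\sup_{B_r(x)}w\le C(n,\lambda,\Lambda)\Bigl(\inf_{B_r(x)}w+r\|F\|_{L^\infty}\Bigr).
\]
Applying this to $w-\inf w$ and letting $r\to\infty$ gives Liouville's theorem: when $F=0$,
bounded solutions are constant.
\end{enumerate}

For the rest of this section, $\Omega$ satisfies \eqref{eq:density}, $u$ solves
\eqref{eq:serrin}, and $\A:=D^2V(\nabla u)$. For $x\in\partial^*\Omega$ and $r>0$ we write
\[
u_{x,r}(z):=\frac{u(x+rz)}{r},\qquad \mu_{x,r}(E):=\frac{\mu(x+rE)}{r^{n-1}},\qquad
\xi_x:=-\frac{\cc\,\nu_x}{H(-\nu_x)}.
\]
Note that $H(\xi_x)=\cc$. By the definition of the reduced boundary, the mean of
$|\nu-\nu_x|^2=2-2\,\nu\cdot\nu_x$ over $B_r(x)\cap\partial^*\Omega$ tends to zero with $r$.
Together with (A), this gives
\begin{equation}\label{eq:mu blowup}
\mu_{x,r}\overset{*}{\rightharpoonup}\mu_x:=\cc\,H(-\nu_x)\,\Hn\llcorner\nu_x^\perp
=\frac{\cc^2}{|\xi_x|}\,\Hn\llcorner\nu_x^\perp\qquad\text{as }r\to0 .
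\end{equation}

\begin{lem}\label{lem:basic}
The solution $u$ has the following properties.
\begin{enumerate}
\item[(1)] $u$ is nonnegative and Lipschitz on $\R^n$.
\item[(2)] The set $U:=\{u>0\}$ is open and bounded, $|U\setminus\Omega|=0$, and
$U\cap\partial^*\Omega=\emptyset$. Moreover $\Delta_Hu=-1$ in $U$ and
$u\in W^{2,2}_{\rm loc}(U)$.
\item[(3)] For each $x\in\partial^*\Omega$, we have $u_{x,r}\to(\xi_x\cdot z)_+$ as $r\to0$,
locally uniformly and strongly in $W^{1,2}_{\rm loc}(\R^n)$.
\end{enumerate}
\end{lem}

\begin{proof}
\textit{Step 1: Linear growth.}
A ball of radius $r<1/2$ with positive $\mu$-measure lies in a ball $B_{2r}(x)$ to which
\eqref{eq:density} applies. Since $\mu$ is also finite, it satisfies the hypothesis of (B).
So does $\mathbf 1_\Omega\,dx$. Hence, by \eqref{eq:euler},
\[
\Div(\A\nabla u)=\Div F\quad\text{in }\R^n,\qquad F\in L^\infty(\R^n;\R^n),
\]
and $u$ is continuous by (C). The open set $\{u\ne0\}$ is contained in $\Omega$ up to a null
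set. It is therefore bounded and disjoint from $\partial^*\Omega$, and in it
$\Div(\A\nabla u)=\Delta_Hu=-1$. The weak maximum principle in $\{u<0\}$ shows that this last
set is empty. We may now apply the Harnack inequality in (C), which yields a constant $L$
such that
\begin{equation}\label{eq:growth}
0\le u(y)\le L|y-x|\qquad\text{for all }x\notin U,\ y\in\R^n .
\end{equation}

\medskip
\noindent\textit{Step 2: Comparison with translates.}
Fix $h\in\R^n$ and let $w:=u(\cdot+h)-u$. Outside the bounded open set $U\cap(U-h)$ one of
the two terms vanishes, so $|w|\le L|h|$ there by \eqref{eq:growth}. Inside that set,
$\Div(\mathcal B\nabla w)=0$ with $\mathcal B$ elliptic. The weak maximum principle gives
$|w|\le L|h|$ everywhere, that is, $u$ is $L$-Lipschitz. By Caccioppoli's inequality,
$\|\nabla w\|_{L^2(U')}\le C(U')|h|$ for $U'\subset\subset U$ and small $h$. Hence
$u\in W^{2,2}_{\rm loc}(U)$, and (1) and (2) are proved.

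\medskip
\noindent\textit{Step 3: Compactness of blow-ups.}
Let $x\in\partial^*\Omega$ and $r_k\to0$. The functions $u_k:=u_{x,r_k}$ are $L$-Lipschitz,
vanish at the origin, and satisfy
\[
\Delta_Hu_k=\mu_{x,r_k}-r_k\mathbf 1_{(\Omega-x)/r_k}\,dz\overset{*}{\rightharpoonup}\mu_x .
\]
Along a subsequence, $u_k\to v$ locally uniformly and $\nabla u_k\to\nabla v$ weakly-$*$ in
$L^\infty$. By (A), $v=0$ in $\{z\cdot\nu_x>0\}$. For $0\le\varphi\in C_c^\infty(\R^n)$, we use
\eqref{eq:linear} and test the equation for $u_k$ with the Lipschitz function
$\varphi\,(u_k-v)$:
\begin{align*}
\lambda\int\varphi\,|\nabla(u_k-v)|^2\,dz
&\le\int\varphi\,\bigl(DV(\nabla u_k)-DV(\nabla v)\bigr)\cdot\nabla(u_k-v)\,dz\\
&=-\int\varphi\,(u_k-v)\,d(\Delta_Hu_k)-\int(u_k-v)\,DV(\nabla u_k)\cdot\nabla\varphi\,dz\\
&\quad-\int\varphi\,DV(\nabla v)\cdot\nabla(u_k-v)\,dz .
\end{align*}
The first two terms on the right tend to zero by uniform convergence, since the measures
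$\Delta_Hu_k$ have locally bounded total variation. The third tends to zero by weak
convergence. Thus $u_k\to v$ in $W^{1,2}_{\rm loc}$, and $\Delta_Hv=\mu_x$ in $\R^n$.

\medskip
\noindent\textit{Step 4: Identification of the limit.}
The measure $\mu_x$ is invariant under translation by any $h\perp\nu_x$. For such $h$, the
bounded function $v(\cdot+h)-v$ therefore solves $\Div(\mathcal B\nabla w)=0$ in the whole of
$\R^n$, with $\mathcal B$ elliptic. As it vanishes in a half-space, it is zero by Liouville's
theorem. Hence $v(z)=f(e\cdot z)$, where $e:=-\nu_x$ and $f=0$ on $(-\infty,0]$. The equation
for $v$ becomes $\bigl(DV(f'e)\cdot e\bigr)'=\cc H(e)\,\delta_0$, so
\[
DV(f'(t)e)\cdot e=\cc\,H(e)\qquad\text{for a.e.\ }t>0 .
\]
The function $s\mapsto DV(se)\cdot e$ is strictly increasing and equals $sH(e)^2$ for
$s\ge0$. It follows that $f'=\cc/H(e)$ on $(0,\infty)$, that is, $v=(\xi_x\cdot z)_+$. Since
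the limit does not depend on the subsequence, (3) follows.
\end{proof}

We turn to the flux measures $\sigma_\ez$. Let $\theta_\ez(s):=\min\{(s/\ez-1)_+,1\}$, so that
\begin{equation}\label{eq:theta}
\nabla\bigl(\theta_\ez(u)\bigr)=\ez^{-1}\mathbf 1_{\{\ez<u<2\ez\}}\nabla u,\qquad
\sigma_\ez=DV(\nabla u)\cdot\nabla\bigl(\theta_\ez(u)\bigr)\,dx .
\end{equation}
If $U'$ is $U$ or one of its connected components, then $\theta_\ez(u)\mathbf 1_{U'}$ is
Lipschitz with compact support in $U$. Using it as a test function in $\Delta_Hu=-1$, we get
\begin{equation}\label{eq:mass}
\sigma_\ez(U')=\int_{U'}\theta_\ez(u)\,dx\longrightarrow|U'|\qquad\text{as }\ez\to0 .
\end{equation}
The next lemma is the heart of the proof. It says that, as seen by the flux, $\nabla u$
attains its expected boundary values in the strong sense.

\begin{lem}\label{lem:flux}
The sets $U$ and $\Omega$ agree up to a null set. Moreover, for every continuous
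$g:\R^n\times\R^n\to\R$,
\begin{equation}\label{eq:flux}
\lim_{\ez\to0}\int g(y,\nabla u(y))\,d\sigma_\ez(y)=\int_{\partial^*\Omega}g(x,\xi_x)\,d\mu(x).
\end{equation}
\end{lem}

\begin{proof}
\textit{Step 1: A lower bound when $g\ge0$.}
Since $|\xi_x|\ge\cc/\max_{\mathbb S^{n-1}}H$, we can fix $R$ with $R|\xi_x|>2$ for all
$x\in\partial^*\Omega$. We share out the flux at each point $y$ among the nearby boundary
points, by means of the trivial inequality
\[
\int_{\partial^*\Omega}\frac{\mathbf 1_{\{|x-y|<R\ez\}}}{\mu(B_{R\ez}(y))}\,d\mu(x)\le1
\qquad\text{for every }y\in\R^n,
\]
where $0/0:=0$. Multiply by $g(y,\nabla u(y))$, integrate with respect to $\sigma_\ez$, and
exchange the order of integration. This gives
\begin{equation}\label{eq:tonelli}
\int g(y,\nabla u)\,d\sigma_\ez\ge\int_{\partial^*\Omega}J_\ez(x)\,d\mu(x),\qquad
J_\ez(x):=\int_{B_{R\ez}(x)}\frac{g(y,\nabla u(y))}{\mu(B_{R\ez}(y))}\,d\sigma_\ez(y).
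\end{equation}
Fix $x\in\partial^*\Omega$. Under the substitution $y=x+\ez z$ all powers of $\ez$ cancel:
\[
J_\ez(x)=\int_{B_R(0)\cap\{1<u_{x,\ez}<2\}}
\frac{g\bigl(x+\ez z,\nabla u_{x,\ez}(z)\bigr)\,H(\nabla u_{x,\ez}(z))^2}
{\mu_{x,\ez}(B_R(z))}\,dz .
\]
Let $\Sigma:=B_R(0)\cap\{1<\xi_x\cdot z<2\}$. By Lemma~\ref{lem:basic}(3), each $z\in\Sigma$
lies in the domain of integration for small $\ez$, and $\nabla u_{x,\ez}\to\xi_x$ in measure
on $\Sigma$. Also $\mu_{x,\ez}(B_R(z))\to\mu_x(B_R(z))>0$ for $z\in\Sigma$, by
\eqref{eq:mu blowup} and because $\mu_x$ vanishes on spheres. Fatou's lemma and
$H(\xi_x)=\cc$ yield
\[
\liminf_{\ez\to0}J_\ez(x)\ge g(x,\xi_x)\int_\Sigma\frac{\cc^2}{\mu_x(B_R(z))}\,dz .
\]
The last integral equals $1$. Indeed, let $t\in(1/|\xi_x|,2/|\xi_x|)\subset(0,R)$ denote the
distance of $z\in\Sigma$ from $\nu_x^\perp$. The section of $\Sigma$ at height $t$ and the set
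$B_R(z)\cap\nu_x^\perp$ are both $(n-1)$-dimensional discs of radius $\sqrt{R^2-t^2}$. Their
areas cancel, and the formula for $\mu_x$ in \eqref{eq:mu blowup} leaves
\[
\int_\Sigma\frac{\cc^2}{\mu_x(B_R(z))}\,dz=\int_{1/|\xi_x|}^{2/|\xi_x|}|\xi_x|\,dt=1 .
\]
A second application of Fatou's lemma, this time in \eqref{eq:tonelli}, proves that
\begin{equation}\label{eq:lower}
\liminf_{\ez\to0}\int g(y,\nabla u)\,d\sigma_\ez\ge\int_{\partial^*\Omega}g(x,\xi_x)\,d\mu
\qquad\text{for all continuous }g\ge0 .
\end{equation}

\medskip
\noindent\textit{Step 2: Conservation of flux.}
By \eqref{eq:lower} with $g\equiv1$, \eqref{eq:mass}, and $|U\setminus\Omega|=0$,
\[
|\Omega|=\mu(\R^n)\le\lim_{\ez\to0}\sigma_\ez(\R^n)=|U|\le|\Omega| .
\]
So $U=\Omega$ up to a null set, and $\sigma_\ez(\R^n)\to\mu(\R^n)$. Now let $g$ be any
continuous function. Because $u$ is Lipschitz and $\Omega$ is bounded, only the values of $g$
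on a compact set enter \eqref{eq:flux}, and we may assume that $|g|\le M$. Apply
\eqref{eq:lower} to $M+g$ and to $M-g$. The terms containing $M$ cancel in the limit, and
the two resulting inequalities give \eqref{eq:flux}.
\end{proof}

\section{Proof of Theorem~\ref{main thm}}\label{sec:proof}

\subsection{An integral identity}
Keeping the assumptions and notation of Section~\ref{sec:prelim}, we define in $U$
\[
X:=DV(\nabla u)+\frac xn,\qquad S:=\A^{1/2}D^2u\,\A^{1/2}+\frac1nI .
\]
Since $DV$ is Lipschitz, Lemma~\ref{lem:basic} shows that $X$ is bounded, belongs to
$W^{1,2}_{\rm loc}(U)$, and satisfies $\Div X=0$. The chain rule
$D(DV(\nabla u))=\A D^2u$ holds a.e.\ in $U$: the map $DV$ is $C^1$ away from the origin, and
both sides vanish a.e.\ on $\{\nabla u=0\}$. As $S$ is symmetric, we obtain
\begin{equation}\label{eq:DX}
DX=\A D^2u+\frac1nI=\A^{1/2}S\A^{-1/2},\qquad \tr\bigl((DX)^2\bigr)=|S|^2 .
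\end{equation}

\begin{prop}\label{prop:identity}
Let $\Theta_\ez(s):=\int_0^s\theta_\ez(t)\,dt$. For every $\ez>0$,
\begin{equation}\label{eq:identity}
2\int_U\Theta_\ez(u)\,|S|^2\,dx=\int X\cdot\nabla u\,d\sigma_\ez .
\end{equation}
\end{prop}

\begin{proof}
A smooth divergence-free field $Y$ satisfies $\Div((DY)Y)=\tr((DY)^2)$. By mollification,
the same is true of $X$ in the sense of distributions in $U$. We test this with
$\Theta_\ez(u)$, which is Lipschitz and compactly supported in $U$. By \eqref{eq:DX} and
$\A\nabla u=DV(\nabla u)$,
\begin{align*}
\int_U\Theta_\ez(u)\,|S|^2\,dx&=-\int_U\theta_\ez(u)\,\nabla u\cdot(DX)X\,dx\\
&=-\int_U\theta_\ez(u)\,X\cdot\Bigl(\nabla\bigl(V(\nabla u)\bigr)+\frac1n\nabla u\Bigr)\,dx .
\end{align*}
Next we test $\Div X=0$ with $\theta_\ez(u)V(\nabla u)+\frac1n\Theta_\ez(u)$, a $W^{1,2}$
function with compact support in $U$. This shows that the last expression equals
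\[
\int_UV(\nabla u)\,X\cdot\nabla\bigl(\theta_\ez(u)\bigr)\,dx,
\]
which is $\frac12\int X\cdot\nabla u\,d\sigma_\ez$ by \eqref{eq:theta}.
\end{proof}

\subsection{Conclusion}
We use the standard facts that $V_*:=\frac12H_*^2$ is the Legendre transform of $V$, that
$DV_*=(DV)^{-1}$, and that $H(DV_*(x))=H_*(x)$; see \cite[Lemma~3.1]{CS2009}.

\begin{proof}[Proof of Theorem~\ref{main thm}]
Suppose first that $u$ solves \eqref{eq:serrin}.

\medskip
\noindent\textit{Step 1: The field $X$ is locally constant.}
We have $X\cdot\nabla u=g(x,\nabla u)$ for $g(x,\xi):=H(\xi)^2+\frac1n\,x\cdot\xi$. Recall
that $H(\xi_x)=\cc$, and note that $\xi_x\,d\mu=-\cc^2\nu_x\,d\Hn$ on $\partial^*\Omega$. By
Lemma~\ref{lem:flux} and the divergence theorem, the right-hand side of \eqref{eq:identity}
converges as $\ez\to0$ to
\[
\cc^2\mu(\R^n)-\frac{\cc^2}{n}\int_{\partial^*\Omega}x\cdot\nu_x\,d\Hn
=\cc^2|\Omega|-\cc^2|\Omega|=0 .
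\]
Since $0\le\Theta_\ez(u)\to u$, Fatou's lemma gives $\int_Uu\,|S|^2\,dx=0$. Thus $S=0$, and by
\eqref{eq:DX} also $DX=0$, a.e.\ in $U$.

\medskip
\noindent\textit{Step 2: The components of $U$.}
On each connected component $U_i$ of $U$ we can write $X=x_i/n$ for some $x_i\in\R^n$. Then
$DV(\nabla u)=(x_i-x)/n$, that is, $\nabla u=\frac1nDV_*(x_i-x)$. As $u>0$ in $U_i$, there is
$r_i>0$ such that
\begin{equation}\label{eq:component}
u(x)=\frac{r_i^2-H_*^2(x_i-x)}{2n},\qquad
H(\nabla u)^2=\frac{r_i^2}{n^2}-\frac{2u}{n}\qquad\text{in }U_i .
\end{equation}
In particular $U_i\subset x_i-r_iK$. Since $u=0$ on $\partial U_i$, the open set $U_i$ is
also relatively closed in $x_i-r_iK$, and so $U_i=x_i-r_iK$.

Lemma~\ref{lem:flux} with $g=|H(\xi)^2-\cc^2|$ gives
$\int_{U_i}|H(\nabla u)^2-\cc^2|\,d\sigma_\ez\to0$. By \eqref{eq:component} and
\eqref{eq:mass}, this integral tends to $|r_i^2/n^2-\cc^2|\,|U_i|$. Hence $r_i=n\cc$ for
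every $i$.

\medskip
\noindent\textit{Step 3: There is only one component.}
The components have equal volume, so they are finitely many. They are disjoint and strictly
convex, so the closures of any two share at most one point. The perimeter of $U$ is
therefore the sum of the perimeters of $U_1$ and $U\setminus U_1$. Since $U=\Omega$ up to a
null set and $\Omega$ is indecomposable, $U=U_1$. After a translation, $\Omega=-rK$ up to a
null set, with $r=n\cc$, and $u$ is given by \eqref{eq:solution}.

\medskip
\noindent\textit{Step 4: The converse.}
Let $\Omega=-rK$ and define $u$ by \eqref{eq:solution}. Then
$DV(\nabla u)=-\frac xn\mathbf 1_\Omega$, and $x\cdot\nu_x=rH(-\nu_x)$ on $\partial\Omega$
because $H$ is the support function of $K$. The divergence theorem gives
\[
\Delta_Hu=\frac rn\,H(-\nu)\,\Hn\llcorner\partial\Omega-\mathbf 1_\Omega\,dx
\qquad\text{and}\qquad n|\Omega|=rP_H(\Omega).
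\]
Hence $\cc=r/n$, and $u$ solves \eqref{eq:serrin}.
\end{proof}

\end{document}
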